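\documentclass[aps,prl,preprint,amssymb,amsmath]{revtex4-1}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{$J$-Hermiticity is \emph{a} spatial symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee showed that a Schr\"odinger Hamiltonian is Hermitian for the indefinite product defined by parity exactly when its potential is $PT$-symmetric. We replace parity by an arbitrary, possibly nonlocal, self-adjoint involution $J$. On the line, a non-real potential gives a $J$-Hermitian Hamiltonian only if a reflection or a translation turns it into its complex conjugate. If the potential is not periodic, $J$ must be a reflection up to sign. A Euclidean motion is likewise forced in dimensions two and three when the imaginary part vanishes at infinity, and in every dimension when it is generic. These results follow from a rigidity theorem with no Hermitian counterpart: in the same situations, unitarily equivalent Hamiltonians have congruent potentials.
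\end{abstract}

\maketitle

\section{Prologue. Which Hamiltonians Are $J$-Hermitian?}

Real energies do not require a Hermitian Hamiltonian. The best known examples are those of Bender and Boettcher \cite{BB},
\begin{equation}
\label{eq:bb}
 H=-\frac{d^2}{dx^2}+x^2(ix)^\epsilon,\qquad 0<\epsilon<2 .
\end{equation}
They commute with $PT$, where $P\psi(x)=\psi(-x)$ and $T\psi=\bar\psi$. Lee \cite{Lee} placed such Hamiltonians in what he called $J$-Hermitian quantum mechanics, where an involution $J$ replaces the Dirac bracket by the product $\langle\varphi|J|\psi\rangle$. For $J=P$ he showed that $-d^2/dx^2+V$ is $J$-Hermitian exactly when $V(-x)=\overline{V(x)}$, and that this is also the condition for time evolution to preserve the product. The Dirac bracket, which is the case $J=I$, is preserved only for real $V$.

The formalism allows many other choices of $J$. A real potential is $J$-Hermitian for $J=2\Pi-I$, where $\Pi$ is any spectral projection of $H$, and these involutions are in general nonlocal. One might therefore expect that many complex potentials without visible symmetry become $J$-Hermitian for a well chosen $J$.

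We show that this does not happen. On the line, a non-real potential admits some $J$ only if
\begin{equation}
\label{eq:two}
 V(a-x)=\overline{V(x)}\qquad\mbox{or}\qquad V(x+a)=\overline{V(x)}
\end{equation}
for some $a\in\R$. The converse holds whenever $V$ defines a unique closed Hamiltonian. The first condition is $PT$-symmetry about a point, and the second forces periodicity. We also treat higher dimensions. The underlying fact is that a nonconstant imaginary part lets one recover the potential from the Hamiltonian as an abstract Hilbert space operator.

\section{Complex Potentials and Euclidean Motions}

We set $\hbar=2m=1$ and work in $L^2(\R^d)$, with adjoints denoted by $\dagger$. A \emph{potential} is a locally bounded Borel function $V=U+iW$, with $U$ and $W$ real, which is continuous at almost every point. No growth condition is imposed. Identities between potentials are meant almost everywhere.

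A \emph{realization} of $-\Delta+V$ is a closed operator $H$ whose domain contains $C_c^\infty$ and which acts as $-\Delta+V$ in the sense of distributions. Its adjoint is a realization of $-\Delta+\bar V$. If $U$ is bounded below, there is only one realization \cite{Kato78}. A \emph{fundamental symmetry} is an operator $J=J^\dagger=J^{-1}$, and $H$ is \emph{$J$-Hermitian} if $JHJ=H^\dagger$, domains included. A \emph{motion} is an isometry $g$ of $\R^d$, and $P_g\psi=\psi\circ g^{-1}$.

We say that $W$ has \emph{full rank} if it is smooth on some open set and the gradients of
$$w_1=W,\qquad w_{k+1}=\nabla W\cdot\nabla w_k\quad(1\le k<d)$$
are linearly independent at one point of that set.

\begin{example}
For $W=xy^2$ in the plane, $\det(\nabla w_1,\nabla w_2)=4y^3(y^2-2x^2)$, so $W$ has full rank. For $W=\frac12\sum a_ix_i^2$ we have $w_k=2^{k-2}\sum a_i^kx_i^2$, so $W$ has full rank when the $a_i$ are distinct and nonzero. Hence the determinant at a fixed point is a nonzero polynomial in the derivatives of $W$ there. It follows that full rank holds on an open dense set of smooth functions.
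\end{example}

\begin{theorem}
\label{thm:main}
For $j=1,2$, let $H_j$ be a realization of $-\Delta+V_j$ on $\R^d$. Suppose that $W_1$ is not constant and that one of the following holds:

\noindent (a) $d=1$;

\noindent (b) $d\le3$, and $W_1$ and $W_2$ tend to zero at infinity;

\noindent (c) $W_1$ has full rank.

\noindent If $JH_1=H_2J$ for a unitary operator $J$, then the set $\mathcal G$ of motions $g$ with $V_2\circ g=V_1$ is not empty. In cases (a) and (c) there are also constants $c_g$ such that
\begin{equation}
\label{eq:sum}
 J\varphi=\sum_{g\in\mathcal G}c_gP_g\varphi,\qquad\varphi\in C_c^\infty,
\end{equation}
and the sum is locally finite.
\end{theorem}

\begin{remark}
The theorem fails for real potentials, since $-\Delta+U$ is unitarily equivalent to $-\Delta$ for every nonnegative $U\in C_c^\infty$ \cite{RS}. For the same reason, if $d\ge2$, the potentials $i\tanh x_1$ and $i\tanh x_1+U(x_2,\dots,x_d)$ give unitarily equivalent Hamiltonians. Thus some hypothesis such as (b) or (c) is needed beyond one dimension.
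\end{remark}

The next four sections prove the theorem. In them $J$ is any unitary operator with $JH_1=H_2J$, and $W_1$ is not constant.

\section{Wave Propagation and Equidistant Classes}

Put $A_j=-\Delta+U_j$. Since also $JH_1^\dagger=H_2^\dagger J$, every test function $\varphi$ satisfies
$$(A_2\pm iW_2)J\varphi=J(A_1\pm iW_1)\varphi$$
in the sense of distributions. Subtract the two identities. As test functions are a core for multiplication by $W_1$, we obtain $JW_1=W_2J$. Adding them gives
\begin{equation}
\label{eq:weak}
 \langle A_2\psi|J\varphi\rangle=\langle\psi|JA_1\varphi\rangle
\end{equation}
for test functions, and hence for compactly supported $\varphi,\psi$ in the Sobolev space $H^2$.

Regard $H_1$ and $H_2$ as living on two copies of $\R^d$, and let $E=E_1\sqcup E_2$ be their disjoint union. Distances, lines and nearest points are always taken within one copy. We write $\rho_S(x)$ for the distance from $x$ to a set $S$.

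Call a Borel set $S=S_1\sqcup S_2$ \emph{matched} if $J1_{S_1}=1_{S_2}J$. The matched sets form a $\sigma$-algebra containing the null Borel sets, and a matched set that is null in one copy is null in the other. A real function $f=(f_1,f_2)$ on $E$ is \emph{matched} if it is measurable for this $\sigma$-algebra, or equivalently if $Jf_1=f_2J$. In particular $W=(W_1,W_2)$ is matched.

We use Tataru's unique continuation theorem \cite{Tataru} in the following global form; see \cite{LL}. \emph{Let $q\in L^\infty_{\rm loc}(\R^d)$, and let $v\in H^1_{\rm loc}$ solve $\partial_t^2v-\Delta v+q(x)v=0$. If $v$ vanishes on $(-r,r)\times O$ with $O$ open, then it vanishes wherever $|t|+\rho_O(x)<r$.}

\begin{lemma}
\label{lem:dist}
If $O$ is a nonempty open matched set, then $\rho_O$ is matched.
\end{lemma}
\pf
Both parts $O_1$ and $O_2$ are nonempty. Take $\varphi\in C_c^\infty(O_1)$ and solve $u''+A_1u=0$ with $u(0)=\varphi$ and $u'(0)=0$. By finite propagation speed the growth of $U_1$ plays no role, each $u(t)$ has compact support, and $u\in C^2(\R;L^2)\cap C(\R;H^2)$. By \eqref{eq:weak}, $Ju$ solves the wave equation for $A_2$. It lies in $C(\R;H^2_{\rm loc})$ by elliptic regularity, and its initial data vanish outside $O_2$. Hence $Ju(t)=0$ where $\rho_O>|t|$.

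Let $h\in L^2(E_2)$ vanish on $\{\rho_O<r\}$. Solve $v''+A_1v=0$ with $v(0)=0$ and $v'(0)=J^{-1}h$. By the symmetry of the wave propagator,
$$\langle v'(t)|\varphi\rangle=\langle J^{-1}h|u(t)\rangle=\langle h|Ju(t)\rangle=0,\qquad |t|<r .$$
Thus $v=0$ on $(-r,r)\times O_1$, and Tataru's theorem shows that $J^{-1}h$ vanishes on $\{\rho_O<r\}$. The same argument applies with the copies exchanged. Therefore $\{\rho_O<r\}$ is matched for every $r>0$.
\epf

For $x,y\in E$, write $x\sim y$ if $f(x)=f(y)$ for every continuous matched $f$. The class $[x]$ of $x$ is closed. The \emph{saturation} of a set is the union of the classes that meet it.

\begin{proposition}
\label{prop:classes}
(i) If $f$ is matched and continuous almost everywhere, and $x\sim y$ are continuity points of $f$, then $f(x)=f(y)$.

\noindent(ii) Every class $L$ meets both copies. The function $\rho_L$ is matched, and so is constant on classes.

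\noindent(iii) The saturation of an open set is open and matched.
\end{proposition}
\pf
(i) Suppose that $f(x)>c>f(y)$. The interior $O$ of $\{f>c\}$ differs from that set by a null set, so it is matched. By Lemma~\ref{lem:dist}, $\rho_O$ is a continuous matched function. But $\rho_O(x)=0<\rho_O(y)$.

(ii) By the Lindel\"of property, there are continuous matched functions $f_n$, vanishing on $L$, whose only common zeros are the points of $L$. Put $h=\sum2^{-n}\min(1,|f_n|)$. The distances to the open sets $\{h<1/n\}$ are matched. They increase to $\rho_L$ on a copy that $L$ meets, and to $+\infty$ on a copy that it misses. The set where the limit is infinite is matched and is empty in one copy. Hence $L$ meets both copies, and $\rho_L$ is matched.

Two consequences of (ii) will be used repeatedly. The first is the \emph{lifting property}: if $x\sim x'$ and $y$ lies in the copy of $x$, then some $y'\sim y$ in the copy of $x'$ satisfies
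\begin{equation}
\label{eq:lift}
 |x'-y'|\le|x-y| .
\end{equation}
Indeed, $\rho_{[y]}(x')=\rho_{[y]}(x)\le|x-y|$. The second is the symmetry $\rho_{[y]}(x)=\rho_{[x]}(y)$, obtained by replacing $y$ with a point of its class nearest to $x$.

(iii) By this symmetry, the saturation of the ball $B(x,r)$ is $\{\rho_{[x]}<r\}$. Every open set is a countable union of balls.
\epf

Since $W_1$ is not constant, (i) shows that there are at least two classes.

\section{Time Evolution at High Momentum}

A state $e^{i\lambda f}\varphi$ with large $\lambda$ moves along straight lines in the direction $\nabla f$, and over times of order $1/\lambda$ it does not feel the potential. This leads to the following lemma, which is proved in the appendix.

\begin{lemma}
\label{lem:flow}
Let $f$ be matched and Lipschitz, and let $F$ be matched, bounded and continuous. Then $F(x+t\nabla f(x))$ is matched for every $t\in\R$.
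\end{lemma}

\begin{proposition}
\label{prop:lines}
Let $L$ be a class. Let $x\sim x'$ be points outside $L$ with unique nearest points $p$ and $p'$ in $L$. Then
$$p+t(x-p)\sim p'+t(x'-p')\qquad\mbox{for all } t\in\R .$$
\end{proposition}
\pf
For $z\notin L$ choose a nearest point $p(z)\in L$ in a Borel way, and put $n(z)=(z-p(z))/\rho_L(z)$. Set $n=0$ on $L$. Wherever $\rho_L$ is differentiable outside $L$, the nearest point is unique and $n=\nabla\rho_L$. Also, $n$ is continuous at every point outside $L$ that has a unique nearest point.

For $F$ as in Lemma~\ref{lem:flow} and $s\in\R$, the function $\rho_L(z)F(z+sn(z))$ is therefore matched, continuous almost everywhere, and continuous at $x$ and $x'$. Proposition~\ref{prop:classes}(i) gives $F(x+sn(x))=F(x'+sn(x'))$. Such functions $F$ separate classes, and $|x-p|=|x'-p'|$.
\epf

A \emph{tangent} at $x$ is a limit of vectors $(x_k-x)/|x_k-x|$, where $x_k\sim x$, $x_k\ne x$ and $x_k\to x$. We call $x$ \emph{isolated} if it is an isolated point of its class, that is, if it has no tangent.

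\begin{proposition}
\label{prop:normal}
Let $L=[x]$, and let $v$ be a unit vector with $\rho_L(x+rv)=r$ for some $r>0$. Then $v$ is orthogonal to every tangent at $x$. In particular, if $y$ is a point of another class nearest to $x$, then $y-x$ is orthogonal to every tangent at $x$.
\end{proposition}
\pf
We work in the copy of $x$. Let $w$ be a tangent. The open ball $B(x+rv,r)$ misses $L$, so $v\cdot w\le0$.

Given $x'\in L$, use \eqref{eq:lift} to choose $y'\sim x+\frac r2v$ within $r/2$ of $x'$, and then $z'\sim x+rv$ within $r/2$ of $y'$. Since $\rho_L(z')=r$, we must have $y'=x'+\frac r2v'$ and $z'=x'+rv'$ for a unit vector $v'$. Then $x'$ is the unique point of $L$ nearest to $y'$, and likewise $x$ is the unique point nearest to $x+\frac r2v$. Proposition~\ref{prop:lines} gives
\begin{equation}
\label{eq:pairs}
 x'+tv'\sim x+tv\qquad(t\in\R).
\end{equation}

Fix $0<\varepsilon<1/2$ and cover the unit sphere by finitely many closed sets of diameter at most $\varepsilon$. For each of them, the points $x'$ that satisfy \eqref{eq:pairs} with some $v'$ in that set form a closed subset of $L$. By Baire's theorem, one of these subsets contains a neighborhood in $L$ of some point $x'$. Take $x''$ in that neighborhood, with corresponding vector $v''$. The balls $B(x'+rv',r)$ and $B(x''+rv'',r)$ miss $L$, so both $(x''-x')\cdot v'$ and $(x'-x'')\cdot v''$ are at most $|x''-x'|^2/2r$. Since $|v'-v''|\le\varepsilon$,
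$$|(x''-x')\cdot v'|\le2\varepsilon|x''-x'|$$
for all $x''\in L$ close to $x'$. Hence $\rho_L(x'-tv')\ge t\sqrt{1-4\varepsilon^2}$ for small $t>0$. By \eqref{eq:pairs} the same bound holds for $\rho_L(x-tv)$. As $\varepsilon$ was arbitrary, $\rho_L(x-tv)/t\to1$ as $t\downarrow0$.

If $v\cdot w=-a<0$, the points $x_k$ defining $w$ would give $\rho_L(x-t_kv)\le t_k(\sqrt{1-a^2}+o(1))$ for $t_k=|x_k-x|/a$. Hence $v\cdot w=0$. The last assertion follows because $\rho_L(y)=\rho_{[y]}(x)=|y-x|$.
\epf

\begin{proposition}
\label{prop:germ}
Let $x_0$ be isolated, and let $g$ be a motion from its copy onto either copy. If $gx\sim x$ for all $x$ near $x_0$, then $gx\sim x$ for all $x$.
\end{proposition}
\pf
Put $L=[x_0]$. For $x$ near $x_0$ we have $\rho_L(gx)=\rho_L(x)=|x-x_0|=|gx-gx_0|$. Applied to $2x-x_0$, this shows that $x_0$ and $gx_0$ are the unique points of $L$ nearest to $x$ and $gx$. Now apply Proposition~\ref{prop:lines} to each line through $x_0$.
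\epf

\section{Discrete Classes}

\begin{proposition}
\label{prop:discrete}
If every point of some nonempty open subset of $E_1$ is isolated, then $\mathcal G\ne\emptyset$ and \eqref{eq:sum} holds.
\end{proposition}
\pf
\emph{Step 1: the classes come from a group.} By \eqref{eq:lift}, the points having no other equivalent point at distance less than $1/n$ form a closed set. Baire's theorem therefore gives a ball $B(x_0,4r)\subset E_1$ in which no two points are equivalent. Let $B$ be the closed ball of radius $r$ about $x_0$. Then $\rho_{[y]}(x)=|x-y|$ for $x,y\in B$.

Let $y_0\sim x_0$ lie in either copy. By \eqref{eq:lift} there is a map $\sigma$ from $B$ into the closed ball of radius $r$ about $y_0$, with $\sigma x\sim x$ and $\sigma x_0=y_0$. It satisfies
$$|\sigma x-\sigma y|\ge\rho_{[y]}(x)=|x-y| .$$
A map of a compact metric space into itself that decreases no distance is a surjective isometry \cite{BBI}. So $\sigma$ extends to a motion $g$, and $gx\sim x$ everywhere by Proposition~\ref{prop:germ}.

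Use one such motion to identify $E_2$ with $E_1=\R^d$. Let $\Gamma$ be the group of motions with $gx\sim x$ for all $x$. It acts transitively on $L=[x_0]$. It acts freely on $L$, because an element fixing $x_0$ must fix $B$ pointwise. The points of $L$ are at least $4r$ apart, so $\Gamma$ is countable and acts properly discontinuously.

\emph{Step 2: the form of $J$.} Let $D$ be the open set of points whose unique nearest point in $L$ is $x_0$. The tiles $gD$ are disjoint, locally finite, and cover $\R^d$ up to a null set. By Proposition~\ref{prop:lines} with small $t$, no two points of $D$ are equivalent. Thus for open $O\subset D$, the saturation of $O$ equals $\Gamma O$ up to a null set.

By Proposition~\ref{prop:classes}(iii), $J$ commutes with every bounded $\Gamma$-invariant function. Each block of $J$ between two tiles, moved back to $L^2(D)$, then commutes with $L^\infty(D)$ and so is a multiplication operator. Hence, for bounded $\varphi$ of compact support,
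$$(J\varphi)(x)=\sum_{g\in\Gamma}c_g(x)\varphi(g^{-1}x),\qquad|c_g(x)|\le1 .$$

\emph{Step 3: the coefficients are constant.} We may replace $J$ by $P_g^{-1}J$ and $V_2$ by $V_2\circ g$, so it suffices to treat the coefficient $c$ of the identity. Put $J_\lambda=e^{-i\lambda v\cdot x}Je^{i\lambda v\cdot x}$, and insert $e^{i\lambda v\cdot x}\psi$ and $e^{i\lambda v\cdot x}\varphi$ into \eqref{eq:weak}. The terms in $\lambda^2$ cancel, and we are left with
\begin{equation}
\label{eq:boost}
 \langle\partial_v\psi|J_\lambda\varphi\rangle+\langle\psi|J_\lambda\partial_v\varphi\rangle=O(1/\lambda).
\end{equation}
The $g$-th term of $J_\lambda$ carries the factor $e^{i\lambda v\cdot(g^{-1}x-x)}$. For $v$ outside a countable union of proper subspaces, this exponent is nonzero almost everywhere for every $g$ other than the identity. Average \eqref{eq:boost} over $\Lambda\le\lambda\le2\Lambda$ and let $\Lambda\to\infty$. Only finitely many $g$ contribute, and only the identity survives. Thus $\int c\,\partial_v(\bar\psi\varphi)\,dx=0$ for almost all $v$, and $c$ is constant.

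\emph{Step 4: the potentials.} We now have $\Delta J\varphi=J\Delta\varphi$, and therefore $V_2J\varphi=JV_1\varphi$. That is,
$$\sum_gc_g\bigl(V_2(x)-V_1(g^{-1}x)\bigr)\varphi(g^{-1}x)=0 .$$
If $\varphi$ is supported in one tile, the terms have disjoint supports. So $V_2\circ g=V_1$ whenever $c_g\ne0$. Since $J\ne0$, some $c_g$ is nonzero.
\epf

\noindent{\it Proof of Theorem~\ref{thm:main} in case (a).}
Take a class $L$, a point $x\in E_1\setminus L$, and a point $p\in L$ nearest to $x$. The function $\rho_L$ is injective on the open interval between $p$ and $x$. All points of this interval are therefore isolated, and Proposition~\ref{prop:discrete} applies.
\epf

\noindent{\it Proof of Theorem~\ref{thm:main} in case (c).}
Let $O\subset E_1$ be the open set in the definition of full rank. Suppose that a smooth function $h$ on $O$ takes equal values at equivalent points. If $x\sim y$ lie in $O$, then \eqref{eq:lift} shows that $h$ has the same maximum on the closed balls of small radius $r$ about $x$ and $y$. Letting $r\to0$ gives $|\nabla h(x)|=|\nabla h(y)|$.

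By Proposition~\ref{prop:classes}(i), polarization and induction, each $w_k$ takes equal values at equivalent points of $O$. The map $(w_1,\dots,w_d)$ is injective on some ball, so Proposition~\ref{prop:discrete} applies.
\epf

\section{Localized Gain and Loss}

In case (b) the classes need not be discrete, as a radial potential shows. We first locate a center. This step works in every dimension.

\begin{proposition}
\label{prop:center}
Suppose that $W_1$ and $W_2$ tend to zero at infinity. For a suitable choice of origin in each copy, the two origins form a class. The function $U=(U_1,U_2)$ is matched, and the two parts of a matched set have the same measure with respect to $e^{-|x|^2}dx$.
\end{proposition}
\pf
For some $c>0$, the interior $O$ of $\{|W|>c\}$ is nonempty, bounded and matched. Since $\rho_O$ is constant on classes, every class is compact.

Let $L$ be a class. A point $x$ lies outside the convex hull of $L$ in its copy if and only if there are $\varepsilon>0$ and points $z_k$ with
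$$\rho_L(z_k)\to\infty,\qquad|z_k-x|\le\rho_L(z_k)-\varepsilon .$$
If $x$ is outside, take $z_k$ along the normal to a separating hyperplane. If $x$ is inside, then $|z-x|^2\ge\rho_L(z)^2-({\rm diam}\,L)^2$ for all $z$, which excludes such points. By \eqref{eq:lift} the criterion passes from $x$ to every equivalent point. So the two convex hulls of $L$ together form a union of classes.

By Zorn's lemma there is a minimal nonempty compact convex set $K\subset E_1$ that contains every point of $E_1$ equivalent to one of its points. Each class meeting $K$ has convex hull $K$ in $E_1$, and so contains the extreme points of $K$. Hence only one class $L$ meets $K$, and $L\cap E_1=K$. Every point in the hull of $L\cap E_2$ is equivalent to a point of $K$, so $L\cap E_2$ is convex too.

Let $[x,y]$ be a diameter of either of these two convex sets. If $x\ne y$, then $v=(x-y)/|x-y|$ satisfies the hypothesis of Proposition~\ref{prop:normal} at $x$, while $-v$ is a tangent. So both sets are points. We take them as origins, and then $|x|$ is matched.

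With $G=x\cdot\nabla+d/2$ we have
$$e^{-i\lambda|x|^2/2}A_je^{i\lambda|x|^2/2}=A_j-2i\lambda G+\lambda^2|x|^2 .$$
Inserting this in \eqref{eq:weak} gives $\langle G\psi|J\varphi\rangle+\langle\psi|JG\varphi\rangle=0$. Thus $J$ commutes with dilations. Dilating both test functions in \eqref{eq:weak} shows that the identity also holds with $A_j$ replaced by $-\Delta+s^2U_j(sx)$. Letting $s\to0$, we find that it holds with $-\Delta$.

By subtraction, $U$ is matched. Moreover, $J$ commutes with $-\Delta+|x|^2$, for which test functions are a core. So $J$ preserves the ground state $e^{-|x|^2/2}$ up to a phase, and this gives the equality of measures.
\epf

\noindent{\it Proof of Theorem~\ref{thm:main} in case (b).}
We may assume that $d$ is $2$ or $3$. Now $U$ and $W$ are both matched. By Proposition~\ref{prop:classes}(i), it suffices to find a motion $g:E_1\to E_2$ with $gx\sim x$ for all $x$. We are also done if Proposition~\ref{prop:discrete} applies, in either copy.

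Proposition~\ref{prop:lines}, applied to the class of the origins, shows that $x\sim y$ implies $sx\sim sy$ for all real $s$. The union $\Sigma=\Sigma_1\sqcup\Sigma_2$ of the two unit spheres is a union of classes. If it is a single class, any orthogonal map will serve as $g$. So assume that it contains at least two classes.

We use the following test. Suppose that a point $x^*$ and classes $L_1,\dots,L_d$ are such that the vectors $y_i-x^*$ are linearly independent for every choice of nearest points $y_i\in L_i$. By compactness the same is true at all points near $x^*$. These points are isolated by Proposition~\ref{prop:normal}, so Proposition~\ref{prop:discrete} applies.

If $d=2$, take a class $L\subset\Sigma$ and a point $x^*\in\Sigma_1$ with $0<\rho_L(x^*)<1$. No point of $L$ nearest to $x^*$ equals $\pm x^*$. The test applies to $L$ and the class of the origins, and we are done. From now on $d=3$.

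\emph{Step 1: $\Sigma_1$ contains an isolated point.} Suppose not. Given $x\in\Sigma_1$, take another class $L\subset\Sigma$ and a point $y\in L$ nearest to $x$. Then $y\ne-x$, since otherwise $L\cap\Sigma_1$ would be a single point. Every tangent at $x$ is orthogonal to $x$ and, by Proposition~\ref{prop:normal}, to $y$. So the tangents at $x$ span the line $\R(x\times y)$, whichever $L$ and $y$ were chosen.

This line depends continuously on $x$: keep $L$ fixed, and note that limits of nearest points are nearest points. But the two-sphere carries no continuous field of tangent lines. Hence there is an isolated point $e_1\in\Sigma_1$. Put $L_0=[e_1]$.

\emph{Step 2: axial symmetry.} Let $C_s=\{x\in\Sigma_1:|x-e_1|=s\}$. Suppose that there are arbitrarily small $s$ for which $C_s$ is not contained in one class. For such an $s$, take a class $L$ meeting $C_s$ and a point $x^*\in C_s$ with $0<\rho_L(x^*)<s$.

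Since $\rho_{L_0}(x)=|x-e_1|$ near $e_1$, every point $y\in L$ nearest to $x^*$ lies on $C_s$. It is neither $x^*$ nor the opposite point of $C_s$. Thus $x^*$, $e_1$ and $y$ are linearly independent, and the test applies to $L$, $L_0$ and the class of the origins.

We may therefore assume that each small circle $C_s$ lies in one class. By dilation and Proposition~\ref{prop:germ}, every rotation about the axis $\R e_1$ then preserves all classes in $E_1$. In the same way we may assume that every rotation about some axis $\R e_2$, with $e_2\in\Sigma_2$, preserves all classes in $E_2$.

\emph{Step 3: the poles correspond.} Each set $L_0\cap\Sigma_j$ consists of circles of latitude and $n_j$ poles, where $n_1\ge1$. There are only finitely many circles. Indeed, another class in $\Sigma$ lies at a constant distance from $L_0$, so each circle borders a gap of fixed width in $L_0$.

For small $\theta$, the spherical $\theta$-neighborhood of $L_0\cap\Sigma_j$ thus has area
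$$a_j\sin\theta+2\pi n_j(1-\cos\theta)$$
with a constant $a_j$. The cones over these two neighborhoods, without their vertices, form an open union of classes. This set is matched, so the two areas agree by Proposition~\ref{prop:center}. Hence $n_2=n_1$. After changing the sign of $e_2$ if necessary, $e_2\sim e_1$.

Let $g$ be an orthogonal map with $ge_1=e_2$. For $x$ near $e_1$, \eqref{eq:lift} gives $y\sim x$ in $E_2$ with
$$|y-e_2|\le|x-e_1|=\rho_{L_0}(x)=\rho_{L_0}(y)\le|y-e_2| .$$
Also $|y|=|x|$. So $y$ and $gx$ differ by a rotation about $\R e_2$, and $gx\sim x$. Proposition~\ref{prop:germ} extends this to all $x$.
\epf

\section{$J$-Hermiticity and Spatial Symmetry}

We can now answer the question of the prologue.

\begin{theorem}
\label{thm:J}
Let $H$ be a realization of $-\Delta+V$, where $V=U+iW$ is not real. Suppose that $d=1$, or that $d\le3$ and $W$ tends to zero at infinity, or that $W$ has full rank. Consider the statements:

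\noindent(i) $H$ is $J$-Hermitian for some fundamental symmetry $J$;

\noindent(ii) $H$ is unitarily equivalent to $H^\dagger$;

\noindent(iii) $H$ commutes with some antiunitary operator;

\noindent(iv) $V\circ g=\bar V$ for some motion $g$.

\noindent Each of (i), (ii) and (iii) implies (iv). If the realization is unique, for example if $U$ is bounded below, then all four are equivalent.
\end{theorem}
\pf
Each of (i)--(iii) gives a unitary equivalence between $H$ and a realization of $-\Delta+\bar V$. In (iii) that realization is $THT$. The unitary operator intertwines $W$ and $-W$, so $W$ is not a nonzero constant. Theorem~\ref{thm:main} now gives (iv).

Conversely, assume (iv) and uniqueness of the realization. Then $THT=H^\dagger$, and conjugation by $P_g$ exchanges $H$ and $H^\dagger$. This proves (ii), and it shows that $P_gT$ commutes with $H$. The unitary operator $P_g^2$ commutes with $H$, and so does every bounded Borel function of it. Let $R$ be such a function with $R^2=P_g^2$. Then $J=P_gR^{-1}$ is unitary, $J^2=I$, and $JHJ=H^\dagger$.
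\epf

\begin{corollary}
\label{cor:line}
Let $d=1$, let $V$ be non-real, and let a realization of $-d^2/dx^2+V$ be $J$-Hermitian. Then one of the identities \eqref{eq:two} holds. If $V$ is not periodic, the first holds for exactly one $a$, and $J\psi(x)=\pm\psi(a-x)$.
\end{corollary}
\pf
Every motion of the line is a reflection or a translation. A translation in (iv) makes $V$ periodic. So do two distinct reflections, since their product is a translation that preserves $V$. For nonperiodic $V$, the sum \eqref{eq:sum} therefore has a single term, and $J^2=I$ fixes its coefficient up to sign.
\epf

In particular, $\pm P$ are the only possible fundamental symmetries for the Hamiltonians \eqref{eq:bb} on the real line. The choice of parity in \cite{Lee} is forced by the Hamiltonian.

\begin{example}
The second alternative in \eqref{eq:two} is not contained in the first. Let
$$V(x)=i(\sin x+\cos3x),\qquad J={\rm sgn}\cos(\pi p),\qquad p=-i\,d/dx .$$
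Multiplication by $V$ shifts $p$ by odd integers, so it anticommutes with $J$. As $J$ commutes with $p^2$, the Hamiltonian is $J$-Hermitian. It is not $PT$-symmetric about any point. The first harmonic would require $a\in2\pi\mathbb Z$ in \eqref{eq:two}, and then the third harmonic has the wrong sign.
\end{example}

\begin{remark}
Let $U$ be bounded below and $W$ bounded, so that $e^{-itH}$ is a strongly continuous group. It preserves $\langle\varphi|J|\psi\rangle$ exactly when $Je^{-itH}J=e^{-itH^\dagger}$, that is, when $H$ is $J$-Hermitian. Under the hypotheses of Theorem~\ref{thm:J}, time evolution is thus unitary for some such product if and only if (iv) holds.
\end{remark}

\begin{remark}
The condition $J^2=I$ cannot be weakened to bounded invertibility. For $V\in C_c^\infty(\R^3)$ with sufficiently small coupling, Kato's theorem \cite{Kato66} gives $H=\Omega(-\Delta)\Omega^{-1}$ with $\Omega$ bounded and invertible. Then $\eta=(\Omega\Omega^\dagger)^{-1}$ satisfies $\eta H=H^\dagger\eta$, whether or not $V$ has any symmetry.
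\end{remark}

\section{Epilogue}

Allowing every fundamental symmetry enlarges $PT$-symmetric quantum mechanics very little. On the line, the only new non-real potentials are the periodic ones that are conjugated by a translation. For localized gain and loss in the plane or in space, and for generic gain and loss in any dimension, the only change is that parity may be replaced by another Euclidean motion. We have not decided whether Theorem~\ref{thm:J} remains true when $W$ lacks full rank and either $d\ge4$, or $d\in\{2,3\}$ and $W$ does not decay. For decaying $W$, Proposition~\ref{prop:center} reduces this to a question on the unit sphere.

The relation between $PT$-symmetry and Hermiticity in the Krein space of parity was studied before Lee by Japaridze \cite{Japaridze} and Tanaka \cite{Tanaka}, among others. Mostafazadeh \cite{Mostafazadeh} showed that, for diagonalizable operators with discrete spectrum, pseudo-Hermiticity is equivalent to having an antilinear symmetry. That symmetry is built from eigenvectors and need not be spatial. Bender, Berry and Mandilara \cite{BBM} considered general antiunitary symmetries. Wang \cite{Wang} recently classified the relations among such conditions for matrices, including the equivalence of (i) and (ii). Spatial antiunitary symmetries other than $PT$, among them half-period shifts, appear in the work of Fern\'andez \cite{Fernandez} and Mock \cite{Mock}. Nixon and Yang \cite{NY} obtained non-$PT$-symmetric potentials from differential intertwiners, which are not unitary. Pushnitski and \v Stampach \cite{PS} recover a complex potential on the half-line from spectral data attached to the endpoint. To our knowledge, the necessity of a spatial symmetry in Theorem~\ref{thm:J}, and the determination of $V$ by the unitary equivalence class alone in Theorem~\ref{thm:main}, are new.

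Several ideas in the proof are borrowed. Lemma~\ref{lem:dist} is the basic step of the boundary control method. Recovering a space from nested wave subspaces is the idea of Belishev's wave spectrum \cite{Belishev}, which reconstructs a generic compact manifold from its minimal Laplacian. Our classes are the fibers of a submetry. Propositions~\ref{prop:lines} and \ref{prop:normal} correspond to the properties called equifocality and transnormality by Kapovitch and Lytchak \cite{KL}; here they are forced by the intertwining operator. The group in Proposition~\ref{prop:discrete} and the center in Proposition~\ref{prop:center} have geometric precedents in the work of Lange \cite{Lange} and Boltner \cite{Boltner}. High-momentum limits are a standard tool of inverse scattering \cite{EW}.

\appendix
\section{The High-Momentum Limit}

We prove Lemma~\ref{lem:flow}. Let $p=-i\nabla$. For $\lambda\ge1$ define the unitary operators
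$$Y_j(s)=e^{-isp^2/2\lambda}e^{i\lambda f_j},\qquad Y_j=Y_j(t).$$

\emph{Step 1: $M_\lambda=Y_2^\dagger JY_1$ tends to $J$.} Fix test functions $\varphi_j$ and put $u_j(s)=Y_j(s)\varphi_j$. The function $f_j$ is Lipschitz, and free evolution sends $x$ to $x+sp/\lambda$. Hence, for $|s|\le|t|$,
$$\|u_j\|+\lambda^{-1}\|\nabla u_j\|+\|\,|x|u_j\|\le C,$$
with $C$ independent of $\lambda$. Choose $\chi\in C_c^\infty$ equal to $1$ on the unit ball. For $R\ge1$ put $\chi_R(x)=\chi(x/R)$ and $z_j=\chi_Ru_j$. Then $\|z_j-u_j\|\le C/R$, and
$$i\partial_sz_j=\frac1{2\lambda}A_jz_j+r_j,\qquad r_j=\frac1{2\lambda}\bigl([\Delta,\chi_R]u_j-U_jz_j\bigr).$$
Since $U_j$ is locally bounded, $\|r_j\|\le C/R+C_R/\lambda$. By \eqref{eq:weak},
$$\Bigl|\frac d{ds}\langle z_2|Jz_1\rangle\Bigr|\le\frac CR+\frac{C_R}\lambda .$$
To justify this computation, first mollify the initial data $e^{i\lambda f_j}\varphi_j$, which preserves the bounds, and remove the mollification after integrating in $s$.

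Because $f$ is matched, $\langle u_2(0)|Ju_1(0)\rangle=\langle\varphi_2|J\varphi_1\rangle$. Integrate from $0$ to $t$, let $\lambda\to\infty$, and then let $R\to\infty$. This shows that $M_\lambda\to J$ weakly. All these operators are unitary, so $M_\lambda\to J$ and $M_\lambda^\dagger\to J^\dagger$ strongly.

\emph{Step 2: $Y_j^\dagger F_jY_j$ tends weakly to $F_j(x+t\nabla f_j)$.} We drop the index $j$. For $k\in\R^d$ and $u\in L^2$,
$$(Y^\dagger e^{ik\cdot x}Yu)(x)=e^{ik\cdot x+it|k|^2/2\lambda}\,e^{i\lambda[f(x+tk/\lambda)-f(x)]}\,u(x+tk/\lambda).$$
By Rademacher's theorem and dominated convergence, this tends in $L^2$ to $e^{ik\cdot(x+t\nabla f(x))}u(x)$. By L\'evy's continuity theorem, the measures $|Yu|^2dx$ converge weakly to the image of $|u|^2dx$ under $x\mapsto x+t\nabla f(x)$. Integrate $F$ against these measures and polarize.

\emph{Step 3.} Because $F$ is matched,
$$(Y_2^\dagger F_2Y_2)M_\lambda=M_\lambda(Y_1^\dagger F_1Y_1).$$
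Steps 1 and 2 allow us to take weak limits on both sides. We obtain
$$F_2(x+t\nabla f_2)\,J=J\,F_1(x+t\nabla f_1),$$
which is the assertion of the lemma.
\epf

\end{document}
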